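\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{Cor}{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ab}{\mathfrak{A}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\VV}{\mathfrak{V}}

\begin{document}

\title[On varieties of groups with the same periodic groups]
{On varieties of groups with the same periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single identity in two variables which makes all elements of
finite order central and which holds in continuum many nonabelian varieties of
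groups with abelian pairwise intersections. We deduce that every proper variety
of groups of exponent zero has continuum many covers with the same periodic
groups.
\end{abstract}
\maketitle

\section{Introduction}

Answering a question of Hanna Neumann \cite[Problem 5]{N67}, Ol'shanskii
\cite{O85} found an identity in two variables that holds in some nonabelian
group but in no finite nonabelian group. Shmel'kin
\cite[Problem 4.73(b)]{KN} asked for a nonabelian variety containing no
nonabelian periodic group. Ivanov and Storozhev \cite{IS04} constructed
continuum many such varieties, any two of which intersect in the variety $\Ab$
of all abelian groups. Each of them is defined by an infinite system of
identities, the $k$th of which deals with elements of order dividing a number
$q_k$. A finitely based example was announced by Storozhev \cite{S91}.

In this article we show that one identity in two variables deals with all
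orders at once and still holds in continuum many such varieties. The identity
can be chosen so that, together with any prescribed nontrivial identity, it
implies commutativity. This lets us replace $\Ab$ in the theorem of
\cite{IS04} by any variety that contains $\Ab$ and differs from the variety
$\OO$ of all groups.

Let $F$ be the free group on $x,y$, let $[a,b]=aba^{-1}b^{-1}$, and fix a
nontrivial word $u$ in any number of variables. Substitute distinct free
generators of $F''$ for the variables of $u$ and reduce the result cyclically.
In this nonempty word replace $x$ by $x(zxzxz)x$ and $y$ by $x^2(zxzxz)x^2$.
We get a conjugate of a word
\begin{equation}\label{u}
\tilde u(x,z)=x^{k_1}z^{\e_1}\cdots x^{k_r}z^{\e_r},\qquad
\e_s=\pm1,\quad 0<|k_s|\le4,\quad k_1=k_2=-1,
\end{equation}
with $r\ge12$. (To have $k_1=k_2=-1$, start reading at the second letter of an
occurrence of $(zxzxz)^{-1}$.) Let $n\gg d\gg h\gg r$, where $d$ is odd and $h$
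is divisible by $2r$. Put $v=x^dy^d$ and, for $\nu=0,1,2,3$,
\begin{equation}\label{e}
e_\nu(x,y)=\prod_{j=1}^{h/2r}\tilde u\bigl(x,v^{\,n+(\nu h+j)!}\bigr)\,
\tilde u\bigl(y,v^{\,n+(\nu h+j)!}\bigr).
\end{equation}
We write $e=e_0$ and set
$$
\theta(x,y,z)=e\bigl(x,\ e(z,x)\,y\,e(z,x)^{-1}z\,y^{-1}\bigr).
$$
For $g,p,t,t'\in F$, let $\bar g=g(x^{-1},y^{-1})^{-1}$ be the word $g$ read
backwards, and let
$$
g_{[t]}=g\bigl(\theta(x,y,t),\theta(y,x,t)\bigr),\qquad
t\wedge t'=[x_{[t]},y_{[t']}],\qquad g*p=g\,p\,\bar g,
$$
where $\wedge$ associates to the left. Finally, put $\hat y=x^dyx^d$ and define,
in this order,
\begin{align*}
b&=x^d\bigl((y^{(d-1)/2})_{[x]}*y\bigr)x^d, & t_0&=[bxb,x],\\
g_1&=y_{[e_1]}*y^{-2}, & t_1&=[g_1,x],\\
g_2&=(y^{-1})_{[e_2\wedge t_0\wedge t_1]}*(yxy), & t_2&=[g_2,x],\\
w_1&=g_1(x,b), &
w_2&=(\hat y^{-1})_{[t_0\wedge t_1\wedge t_2]}*g_2(x,\hat y),
\end{align*}
\begin{equation}\label{w}
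w(x,y)=w_1w_2x^{-1}.
\end{equation}

\begin{theorem}\label{T1}
Let $u$ be a nontrivial word and let $\MM$ be the variety defined by the single
identity $w(x,y)\equiv1$, with $w$ given by \eqref{w}. Then the following hold.
\begin{enumerate}
\item[(a)] In every group of $\MM$, all elements of finite order are central.
In particular, all periodic groups of $\MM$ are abelian.
\item[(b)] A group of $\MM$ that is metabelian or satisfies $u\equiv1$ is
abelian.
\item[(c)] $\MM$ contains continuum many nonabelian varieties whose pairwise
intersections are $\Ab$. They all lie in one finitely based variety
$\NN\subseteq\MM$, every group of which embeds in the direct product of an
abelian group and a torsion-free group.
\end{enumerate}
\end{theorem}

Two variables are the minimum, since identities in one variable define either
$\OO$ or a variety of periodic groups. A variety $\VV$ \emph{covers} $\UU$, or
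is \emph{just-non-$\UU$}, if $\UU\subsetneq\VV$ and no variety lies strictly
between them.

\begin{theorem}\label{T2}
Let $\UU$ be a variety with $\Ab\subseteq\UU\ne\OO$. Then there is a variety
$\VV$ that has the same periodic groups as $\UU$ and contains continuum many
covers of $\UU$. If $\UU$ is finitely based, then $\VV$ can be chosen finitely
based.
\end{theorem}

Distinct covers of $\UU$ intersect in $\UU$, so the case $\UU=\Ab$ gives
varieties with all the properties asserted in the Theorem and Corollary of
\cite{IS04}. The hypothesis on $\UU$ cannot be weakened. Indeed, if
$\Ab\not\subseteq\UU$, then $\UU$ omits a finite cyclic group. Any variety with
the same periodic groups then has finite exponent and so equals $\UU$. Also, a
variety containing all finite groups is $\OO$, since free groups are residually
finite. Thus we obtain a complete classification.

\begin{Cor}
A variety of groups is determined among all varieties by its periodic groups if
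and only if it has finite exponent or is the variety of all groups.
\end{Cor}

Continuum many covers were previously obtained for particular varieties: for a
solvable variety by Kleiman \cite{K84}, for the variety of abelian groups of
large odd exponent by Kozhevnikov (see \cite{Ko12} and the account in
\cite{IS04}), and for $\Ab$ in \cite{IS04}. We have not seen the text of the
note \cite{S91}, and we claim no priority for the mere existence of a finitely
based solution to Shmel'kin's problem. Our covers come from Zorn's lemma, and we
do not know whether any of them is finitely based.

The geometric part of the proof uses Ol'shanskii's theory of graded
presentations \cite{O89}, together with estimates for the word $x^dy^d$ due to
Ivanov and Storozhev \cite{IS05}. The idea of separating varieties by an exponent
$\Omega(k)\in\{0,1\}$ comes from \cite{IS04}. Klyachko and Trofimov \cite{KT05}
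used the same theory to prescribe the solution set of an equation. Here we use it
to prescribe the values of the words $e_\nu$ on all pairs of elements of a group.
The words $g_{[t]}$ then give definitions by cases, as discriminator terms do in
universal algebra, and $w$ encodes both the base and the step of an induction on
the powers of $x$.

\section{Proof of Theorem \ref{T1}}

We begin with the formal consequences of the identity $w\equiv1$. Each $e_\nu$
lies in $F''$ and is a product of values of $u$. Let $E$ be the verbal subgroup
of $F$ defined by $e$, and let $\nc{t}$ be the normal closure of $t$ in $F$.
Since $\theta(x,y,1)=1$, we have
$$
g_{[t]}\in E\cap\nc{t},\qquad t\wedge t'\in\nc{t}\cap\nc{t'}.
$$
Call $p\in F$ a \emph{palindrome} if $\bar p=p$. If $p$ is a palindrome, then so
are $g*p$ and the result of substituting palindromes in $p$. Hence
$\hat y,b,g_1,g_2,w_1,w_2$ are palindromes. The subgroup $E$ is closed under
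$g\mapsto\bar g$. So is $\nc{[p,x]}$ for a palindrome $p$, because
$\overline{[p,x]}=[x^{-1},p^{-1}]$. Therefore, modulo $E$ we have $b=\hat y$,
$g_1=y^{-2}$, $g_2=yxy$, and we obtain
\begin{align}
w&=\hat y^{-2}\cdot\hat yx\hat y\cdot x^{-1}=[\hat y^{-1},x]
&&\text{modulo }E,\label{m1}\\
g_2&=yxy&&\text{modulo each of }\nc{t_0},\ \nc{t_1},\label{m2}\\
w_2&=g_2(x,\hat y)&&\text{modulo each of }\nc{t_0},\ \nc{t_1},\ \nc{t_2}.
\label{m3}
\end{align}
By \eqref{m1}, $w\in F'$, and a group satisfying both $w\equiv1$ and $e\equiv1$
is abelian. This proves part (b).

Let $K\in\MM$, so that $w_1w_2=x$ identically in $K$. Replacing $x,y$ by their
inverses gives $w_1^{-1}w_2^{-1}=x^{-1}$, that is, $w_2w_1=x$. Thus the values of
$w_1$ and $w_2$ commute with each other, and hence with their product. So $K$
satisfies the two identities
\begin{equation}\label{split}
t_1(x,b(x,y))\equiv1,\qquad [w_2,x]\equiv1 .
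\end{equation}
For $X,Z\in K$, the second identity together with \eqref{m3} gives (I) below,
and \eqref{m2} gives (II).
\begin{enumerate}
\item[(I)] If one of $t_0,t_1,t_2$ vanishes at $(X,Z)$, then
$t_2(X,X^dZX^d)=1$.
\item[(II)] If $t_2$ and one of $t_0,t_1$ vanish at $(X,Z)$, then $[ZXZ,X]=1$.
\end{enumerate}
Suppose that $X^q=1$ with $q\ge1$. Take any $Y\in K$ and put $B=b(X,Y)$. By
\eqref{split}, $t_1(X,B)=1$. Applying (I) $q$ times, we get
$t_2(X,B)=t_2(X,X^{dq}BX^{dq})=1$. Now (II) gives $[BXB,X]=1$, that is,
$t_0(X,Y)=1$. Since $Y$ was arbitrary, (I) shows that $t_2(X,Z)=1$ for all
$Z\in K$, and then (II) shows that $[ZXZ,X]=1$ for all $Z\in K$. Hence $X$
commutes with every square $(XZ)^2$.

Let $L=\la X,Y\ra$. The centralizer in $L$ of the subgroup $L^2$ generated by
the squares is normal and contains $X$, so it contains $L'$. As
$L'\subseteq L^2$, the group $L$ is metabelian. By (b) it is abelian, and part
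(a) follows.

Next we define the varieties of part (c). Write $e$ as a product of $\ell$
commutators in $F$. For variables $x_1,\dots,x_{2\ell+2}$, put
\begin{gather*}
z_0=[x_1,x_2]\cdots[x_{2\ell+1},x_{2\ell+2}],\qquad
z_j=e(z_{j-1},x_j)^{-1}z_{j-1},\\
w^\circ=z_0^{-1}\,e\Bigl(z_0,\prod_{j=1}^{2\ell+2}e(x_j,z_{j-1})\Bigr).
\end{gather*}
Let $\NN$ be defined by $w\equiv1$ and $w^\circ\equiv1$, and let $K\in\NN$. A
product of $\ell+1$ commutators in $K$ is a product of $\ell$ commutators. Hence
every $z\in K'$ is a value of $z_0$, and so $z=e(z,g)$ for some $g\in K$. If $z$
is central, this gives $z=1$. Thus $K'\cap Z(K)=1$. It follows that $K$ embeds in
$K/K'\times K/Z(K)$ and that $K/Z(K)$ has trivial center. By (a), $K/Z(K)$ is
torsion-free.

For a sequence $\Omega=(\Omega(1),\Omega(2),\dots)$ of zeros and ones, let
$\NN_\Omega$ be the subvariety of $\NN$ defined by
\begin{equation}\label{Om}
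e_3(x,x^{dk}y^dx^{dk})\equiv e(x,y)^{\Omega(k)},\qquad k=1,2,\dots.
\end{equation}
It contains $\Ab$. If $\Omega\ne\Omega'$, then $\NN_\Omega\cap\NN_{\Omega'}$
satisfies $e\equiv1$ and so equals $\Ab$. It remains to find a nonabelian group
in each $\NN_\Omega$.

\medskip

Fix $\Omega$. We use the parameters
$\alpha\succ\beta\succ\gamma\succ\delta\succ\e\succ\zeta\succ\eta\succ\iota$ of
\cite{O89}, each sufficiently small relative to the preceding ones, with
$h=\delta^{-1}$, $d=\eta^{-1}$, $n=\iota^{-1}$. They are chosen after $r$ and do
not depend on $\Omega$. We put $c=\zeta^{-4}$ and assume in particular that
$$
h>\alpha^{-1}>20r,\quad \zeta^{-1}>1700,\quad d>4c,\quad n>20dc^2,\quad
n>2h\,(4h)!.
$$

We recall the general setting. Words are taken in the alphabet
$\{a_1^{\pm1},a_2^{\pm1}\}$, and for such words $\equiv$ denotes
letter-by-letter equality. Given sets of defining words
$\varnothing=\R_0\subseteq\R_1\subseteq\cdots$, put
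$G(i)=\la a_1,a_2\;\|\;\R_i\ra$. ``In rank $i$'' means ``in $G(i)$''. The set
$\X_i$ of \emph{periods of rank} $i$ is a maximal set of words of length $i$ such
that, in rank $i-1$, none of them is conjugate to a power of a shorter word, and
none is conjugate to another one or to the inverse of another one. We call a word
\emph{basic in rank} $i$ if it is a period of rank $\le i$, or if it has length
$>i$ and is not conjugate in rank $i$ to a power of a shorter word. (Words of the
latter kind are called simple in rank $i$ in \cite{O89}.)

Every nonempty word $W$ is conjugate in rank $i$ to a power of a basic word of
length at most $|W|$. To see this, take a shortest nonempty $D$ with a power
conjugate to $W$, and use the maximality of $\X_{|D|}$ if $|D|\le i$.

All our defining words of rank $i$, that is, the elements of
$\R_i\setminus\R_{i-1}$, will have the form
\begin{equation}\label{R}
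R\equiv T_1A^{N_1}T_2A^{N_2}\cdots T_hA^{N_h},\qquad A\in\X_i .
\end{equation}
We call the $T_s$ \emph{syllables} and the $A^{N_s}$ \emph{blocks}, and read
subscripts modulo $h$. For such presentations, condition $R$ of
\cite[Sect.~25]{O89} (see also \cite[Sect.~2]{KT05}) requires the following of
every defining word \eqref{R}.
\begin{enumerate}
\item[(R1)] $|N_s|\ge n$.
\item[(R2)] $|N_s|/|N_{s'}|\le1+1/(2h)$.
\item[(R3)] $|T_s|<di$, and $T_s$ is not equal in rank $i-1$ to a shorter word.
\item[(R4)] $T_s\notin\la A\ra$ in rank $i-1$.
\item[(R5)] $R$ is not a proper power in the free group. If
$V\equiv A^{N_{s-1}}T_s\cdots T_{s+l}A^{N_{s+l}}$ with $l\ge\alpha^{-1}-4$, and
$VV_1$, $VV_2$ are cyclic shifts of $R$, then $V_1\equiv V_2$.
\item[(R6)] Let $R'$ be a defining word with period $A$, and let
$l\ge\alpha^{-1}-2$. Let $V\equiv V_0\cdots V_l$ and $V'\equiv V'_0\cdots V'_l$
be subwords of the cyclic words $R$ and $(R')^{\pm1}$, cut inside the blocks so
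that $V_a\equiv A^{\lambda_a}T_{s+a}A^{\mu_a}$ and
$V'_a\equiv A^{\lambda'_a}T'_{s'+a}A^{\mu'_a}$, with corresponding blocks having
exponents of the same sign. If $V_a=V'_a$ in rank $i-1$ for all $a$, then
$R'\equiv R$, $V'\equiv V$, and $V$ is not a subword of the cyclic word $R^{-1}$.
\end{enumerate}

The next lemma collects all that we quote from this theory. A subgroup $C$ is
\emph{malnormal} if $gCg^{-1}\cap C=1$ for all $g\notin C$. Pairs are always
conjugated simultaneously.

\begin{lemma}[\cite{O89}, \cite{IS05}]\label{L1}
Suppose that the presentation of $G(i)$ satisfies condition $R$.
\begin{enumerate}
\item[(a)] $G(i)$ is torsion-free, and every word basic in rank $i$ generates an
infinite malnormal subgroup of $G(i)$.
\item[(b)] If $1\le j\le i$, $|W|<nj/2$ and $W=1$ in rank $i$, then $W=1$ in
rank $j-1$.
\item[(c)] Words $U,V$ that are conjugate in rank $i$ are conjugate in rank $i$
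by a word of length at most $|U|+|V|$.
\item[(d)] Suppose that, in rank $i$, the words $X,Y$ do not commute and $X^dY^d$
is conjugate to $D^f$, where $D$ is basic. Then $0<|f|\le c$, and $(X,Y)$ is
conjugate in rank $i$ to a pair $(X_0,Y_0)$ with
$$
X_0^dY_0^d=D^f\ \text{in rank }i,\qquad |X_0|,|Y_0|\le c|D|,\qquad
X_0\equiv VB^lV^{-1},
$$
where $B$ is basic in rank $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (b) and (c) follow from Lemmas 23.16 and 25.4 of \cite{O89}; see
\cite[Lemma 1]{KT05}. Part (a) comes from Lemmas 25.2 and 25.17 of \cite{O89}, in
the form of \cite[Lemmas 2, 3]{IS05}. By \cite[Lemmas 5, 6]{IS05}, the pair in
(d) is conjugate to a pair $(B^l,ZC^mZ^{-1})$, with $B,C$ basic, such that
$B^{dl}ZC^{dm}Z^{-1}=WD^fW^{-1}$ in rank $i$ and
\begin{gather*}
0<|f|\le100\zeta^{-1},\qquad |B^{dl}|,|C^{dm}|\le\zeta^{-2}|D^f|,\\
|Z|<3\zeta^{-2}|D^f|,\qquad |W|<5\zeta^{-2}|D^f|.
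\end{gather*}
The words $X_0\equiv W^{-1}B^lW$ and $Y_0\equiv W^{-1}ZC^mZ^{-1}W$ then have
length at most $1700\zeta^{-3}|D|<c|D|$.

The lemmas cited from \cite{IS05} are stated for the presentation studied there,
whose periods are chosen by the rule above. Their proofs use only that the
defining words have the form \eqref{R} and satisfy condition $R$.
\end{proof}

By (a), such a group $G(i)$ has the following property.
\begin{enumerate}
\item[(M)] The group is torsion-free, and every nontrivial element lies in a
malnormal cyclic subgroup.
\end{enumerate}
Such a cyclic subgroup is the centralizer of each of its nontrivial elements.
Hence, in a group with (M), roots are unique, and $[X,Y]\ne1$ implies
$[X^k,Y^l]\ne1$ whenever $kl\ne0$.

Let $X,Y$ be noncommuting elements of a group $H$, and let $k\ge1$. We say that
the pair $(X,Y)$ has \emph{level $k$ in $H$} if
$$
Y=X^{dk}Z^dX^{dk}\quad\text{for some }Z\in H .
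$$
This property is preserved by conjugation and by passing to $(X^{-1},Y^{-1})$.
Put
$$
I_1=\{1\},\qquad I_2=\{2,3,\dots\},\qquad I_3=\{k\mid\Omega(k)=1\}.
$$
For $\nu=1,2,3$, let $\chi^H_\nu(X,Y)$ be $1$ if $(X,Y)$ has a level in $H$ that
belongs to $I_\nu$, and $0$ otherwise. Let $\chi_0^H(X,Y)=1$.

We now define $\R_i$, assuming that $G(i-1)$ is defined and satisfies condition
$R$. For $A\in\X_i$, consider the noncommuting pairs $(X,Y)$ in $G(i-1)$ with
$X^dY^d\in\la A\ra$, up to conjugation by powers of $A$. By Lemma
\ref{L1}(a),(d), each class contains a pair of words $(X,Y)$ with
$$
|X|,|Y|\le ci,\qquad X^dY^d=A^f\ \text{in rank }i-1,\qquad f\ne0 .
$$
Select one such pair in each class and call it a \emph{chosen pair of rank} $i$.
To a chosen pair and to each $\nu\in\{0,1,2,3\}$ we attach a word \eqref{R} as
follows. Extend $k_s,\e_s$ from \eqref{u} with period $r$, and set
\begin{equation}\label{N}
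N_s=f\e_s\bigl(n+(\nu h+\lceil s/2r\rceil)!\bigr),\qquad 1\le s\le h .
\end{equation}
For $2\le s\le h$, let $T_s$ be a shortest word equal in rank $i-1$ to $X^{k_s}$
if $\lceil s/r\rceil$ is odd, and to $Y^{k_s}$ if it is even. The
\emph{exceptional} syllable $T_1$ is a shortest word equal in rank $i-1$ to
$X^{-1-\chi}$, where $\chi=\chi_\nu^{G(i-1)}(X,Y)$. By \eqref{e},
\begin{equation}\label{val}
R=X^{-\chi}e_\nu(X,Y)\quad\text{in rank }i-1 .
\end{equation}
We obtain $\R_i$ by adding all these words to $\R_{i-1}$.

Conditions (R1)--(R3) hold by the choice of parameters. If a nonzero power of $X$
or $Y$ lay in $\la A\ra$ in rank $i-1$, then malnormality and $X^dY^d=A^f$ would
put both $X$ and $Y$ in $\la A\ra$. This proves (R4).

To treat (R5) and (R6), let $R$ be one of the new words, and let $R'$ be a new
word with the same period $A$ or the inverse of such a word. Write the cyclic
word $R'$ as $\prod T'_sA^{N'_s}$. A \emph{match of length $l$} at $(s,s')$ is a
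collection of integers $p_a,q_a$ such that
\begin{align}
T'_{s'+a}&=A^{p_a}T_{s+a}A^{q_a}\ \text{ in rank }i-1 &&(0\le a<l),\label{M1}\\
N_{s+a}-N'_{s'+a}&=q_a+p_{a+1} &&(0\le a<l-1).\label{M2}
\end{align}
By (R4) and malnormality, $(p_a,q_a)$ is uniquely determined by the elements
$T_{s+a}$ and $T'_{s'+a}$ of $G(i-1)$.

\begin{lemma}\label{L2}
If there is a match of length at least $18r+5$, then $R'$ is not an inverse, $R$
and $R'$ are attached to the same chosen pair and the same $\nu$, $s=s'$ modulo
$h$, and all $p_a,q_a$ are zero.
\end{lemma}

\begin{proof}
Among the first $18r+5$ values of $a$, at most two involve an exceptional
syllable. So some $6r+1$ consecutive values involve none. Renumber them
$0,\dots,6r$, so that $2\le s\le h-6r$. In this range both sequences of syllables
are $2r$-periodic in $G(i-1)$. Hence $(p_a,q_a)$ is $2r$-periodic, and by
\eqref{M2}
\begin{equation}\label{diff}
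N_{s+a+2r}-N_{s+a}=N'_{s'+a+2r}-N'_{s'+a}\qquad(0\le a<4r).
\end{equation}
For $0\le a<2r$, formula \eqref{N} gives
$$
\frac{N_{s+a+4r}-N_{s+a+2r}}{N_{s+a+2r}-N_{s+a}}=\frac{(m+1)^2}{m},\qquad
m=\nu h+\lceil(s+a)/2r\rceil .
$$
This ratio exceeds $1$ and strictly increases with $m$. If $R'$ were an inverse,
its corresponding ratio would be less than $1$, contrary to \eqref{diff}. So $R'$
is a defining word, with data $X',Y',f',\nu'$, say, and $2\le s'\le h-6r$.
Equality of the ratios gives $\nu=\nu'$ and
$\lceil(s+a)/2r\rceil=\lceil(s'+a)/2r\rceil$ for all $0\le a<2r$, whence $s=s'$.
Now \eqref{diff} gives $f=f'$, and \eqref{M2} becomes $q_a=-p_{a+1}$.

Choose $0\le a<2r$ with $s+a=1$ modulo $2r$. As $k_1=k_2=-1$, the syllables at
$a$ and $a+1$ both represent $X^{-1}$ in $R$, and both represent $(X')^{-1}$ in
$R'$. Thus $p_a=p_{a+1}$. Denoting this number by $p$, we get $q_a=-p$ and
$X'=A^pXA^{-p}$ in rank $i-1$. The syllables at $a+r-1$ represent $X^{k_r}$ and
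$(X')^{k_r}$, so $q_{a+r-1}=-p$ and $p_{a+r}=p$. The same argument at $a+r$ and
$a+r+1$ gives $Y'=A^pYA^{-p}$. The two chosen pairs therefore lie in the same
class, and so they coincide. By uniqueness in \eqref{M1}, all $p_a,q_a$ of the
original match vanish.
\end{proof}

\begin{lemma}\label{L3}
The presentation of $G(i)$ satisfies condition $R$.
\end{lemma}

\begin{proof}
The hypothesis of (R6) gives a match of length $l+1$ with
$p_a=\lambda_a-\lambda'_a$ and $q_a=\mu_a-\mu'_a$. By Lemma \ref{L2},
$R'\equiv R$ and $V'\equiv V$.

Next, let $V$ be a subword of the cyclic word $R$ that begins and ends with a
full block and contains at least $18r+5$ syllables. Consider any
letter-by-letter occurrence of $V$ in the two-sided infinite word with period $R$
or $R^{-1}$. Call a block of $V$ and a block of the infinite word \emph{aligned}
if they overlap in at least $2i$ letters. In the free group, $A$ is cyclically
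reduced, is not a proper power and is not conjugate to $A^{-1}$. So the
subdivisions of aligned blocks into copies of $A^{\pm1}$ agree on the overlap.

Blocks have length at least $ni/2$, and syllables have length at most $4di$.
Hence every block of $V$ is aligned with some block, and so is every block of the
infinite word that lies within $V$. No block is aligned with two blocks:
otherwise it would be aligned with two consecutive ones, and the syllable between
them would be a power of $A$. Thus consecutive blocks of $V$ are aligned with
consecutive blocks. Cutting at common subdivision points, we obtain a match. By
Lemma \ref{L2}, the infinite word is the one with period $R$, and the occurrence
is the original one up to a shift by a multiple of $|R|$. This proves the last
clause of (R6) and the second assertion of (R5).

Finally, consider the cyclic reduction of $R$ in the free group. In the Cayley
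tree, the axis of $A$ and its translate by $T_s$ are distinct, so they share
fewer than $i$ edges. Since $|T_s|<di$, fewer than $(d+1)i$ letters cancel at each
end of a block. Move $d+2$ copies of $A^{\pm1}$ from each end of each block into
the adjacent syllable, and freely reduce the new syllables. The result is a
cyclically reduced conjugate of $R$. Its blocks still have length at least $ni/2$,
and its syllables have length at most $4di$ and lie outside $\la A\ra$. A match of
this word with itself gives a match of $R$ with itself at the same subscripts. So
the preceding argument applies and shows that no nontrivial cyclic shift fixes
this word. Hence $R$ is not a proper power.
\end{proof}

This completes the induction. Put
$G=G_\Omega=\la a_1,a_2\;\|\;\bigcup_i\R_i\ra$. By Lemma \ref{L1}(b) with $j=1$,
$G$ is nonabelian. Every element of $G$ is conjugate to a power of a period, and
every equality in $G$ holds in all sufficiently large ranks. So Lemma \ref{L1}(a)
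shows that $G$ has property (M).

\begin{lemma}\label{L4}
\textup{(a)} A noncommuting pair in $G$ has at most one level.

\textup{(b)} A chosen pair of rank $i$ does not commute in $G$, and it has level
$k$ in $G$ if and only if it has level $k$ in $G(i-1)$.
\end{lemma}

\begin{proof}
(a) Suppose that $Y=X^{dk}Z^dX^{dk}=X^{dk'}Z_1^dX^{dk'}$ with $k>k'$, and work in
a rank in which these equalities hold. Put $q=d(k-k')$ and $Z_2=X^{-q}Z^{-1}X^q$.
Then $Z_1^dZ_2^d=X^{2q}$. Since $[X,Y]\ne1$, we have $[X,Z]\ne1$. Hence
$[X^{2q},Z_2]\ne1$, and so $[Z_1,Z_2]\ne1$. As $X$ is conjugate to a nonzero power
of a basic word, Lemma \ref{L1}(d) gives $2q\le c$. This contradicts $d>4c$.

(b) Let $(X,Y)$ be a chosen pair of rank $i$. As $|[X,Y]|\le4ci<ni/2$, it does not
commute in $G$, by Lemma \ref{L1}(b). A level in $G(i-1)$ is clearly a level in
$G$.

Conversely, suppose that $Y=X^{dk}Z^dX^{dk}$ in some rank $j\ge i$. In rank $j$,
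the words $X^{2k}$ and $Z$ do not commute. Also $(X^{2k})^dZ^d$ is conjugate to
$Y$, and hence to a power of a basic word of length at most $ci$. By Lemma
\ref{L1}(d), $X^{2k}$ and $Z$ are conjugate in rank $j$ to words $B^l$ and $Z_0$ of
length at most $c^2i$, where $B$ is basic. By malnormality, $X$ is conjugate to
$B^m$ with $l=2km$. By Lemma \ref{L1}(c),
\begin{equation}\label{s1}
X=VB^mV^{-1}
\end{equation}
in rank $j$, where $|V|\le2c^2i$. The word
$Y_1\equiv VB^{-dkm}V^{-1}YVB^{-dkm}V^{-1}$ has length at most
$(8+d)c^2i+ci\le2dc^2i$ and equals $Z^d$ in rank $j$. By Lemma \ref{L1}(c) again,
\begin{equation}\label{s2}
Y_1=WZ_0^dW^{-1}
\end{equation}
in rank $j$, where $|W|\le3dc^2i$. Each of \eqref{s1}, \eqref{s2} has total length
at most $9dc^2i<ni/2$, so both hold in rank $i-1$. Therefore
$X^{-dk}YX^{-dk}=(WZ_0W^{-1})^d$ in rank $i-1$, as required.
\end{proof}

\begin{lemma}\label{L5}
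Let $X,Y\in G$ and $\nu\in\{0,1,2,3\}$. If $X,Y$ commute, then $e_\nu(X,Y)=1$.
Otherwise $e_\nu(X,Y)=X^{\chi^G_\nu(X,Y)}$; in particular, $e(X,Y)=X$.
\end{lemma}

\begin{proof}
The first assertion holds because $e_\nu\in F'$. Let $X,Y$ be words that do not
commute in $G$, and take $j\ge|X^dY^d|$. In rank $j$, the word $X^dY^d$ is
conjugate to a power $A^f$ of a period of some rank $i\le j$. By Lemma
\ref{L1}(d), after a conjugation we may assume that $X^dY^dA^{-f}=1$ in rank $j$,
where $|X|,|Y|\le ci$ and $|f|\le c$. This relation has length at most
$(2d+1)ci<ni/2$, so it holds in rank $i-1$. Hence $(X,Y)$ is conjugate to a chosen
pair of rank $i$. The assertion now follows from \eqref{val} and Lemma
\ref{L4}(b).
\end{proof}

\begin{lemma}\label{L6}
The group $G$ satisfies the identity $w(x,y)\equiv1$.
\end{lemma}

\begin{proof}
Since $w\in F'$, we need only consider a noncommuting pair $(X,Y)$. We first claim
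that $\theta(X,Y,Z)=X$ for all $Z\ne1$. If $[Z,X]\ne1$, then Lemma \ref{L5} gives
$\theta(X,Y,Z)=e(X,Z)=X$. If $[Z,X]=1$, then $\theta(X,Y,Z)=e(X,YZY^{-1})$. This
also equals $X$, because $YZY^{-1}$ does not commute with $X$ by (M).

Consequently, $g_{[t]}(X,Y)$ equals $g(X,Y)$ if $t(X,Y)\ne1$, and equals $1$
otherwise. Also $t\wedge t'$ is nontrivial at $(X,Y)$ exactly when both $t$ and
$t'$ are. Suppose that the set of noncommuting pairs at which $t$ vanishes is
invariant under $(X,Y)\mapsto(X^{-1},Y^{-1})$. Then
\begin{equation}\label{cases}
(g_{[t]}*p)(X,Y)=
\begin{cases}(gp\bar g)(X,Y)&\text{if }t(X,Y)\ne1,\\
p(X,Y)&\text{if }t(X,Y)=1.\end{cases}
\end{equation}
In each use of \eqref{cases} below, this set is empty or is described in terms of
levels, so the invariance holds. Note also that $[YXY,X]\ne1$ for every
noncommuting pair, since $(YX)^2=(XY)^2$ would give $YX=XY$.

Using Lemmas \ref{L4}(a) and \ref{L5}, we find in turn the following values at an
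arbitrary noncommuting pair $(X,Y)$.
\begin{enumerate}
\item[(i)] $b=X^dY^dX^d$. Hence $(X,b)$ is a noncommuting pair of level $1$, and
$t_0\ne1$.
\item[(ii)] $g_1=1$ if the pair has level $1$, and $g_1=Y^{-2}$ otherwise. Hence
$t_1=1$ exactly at the pairs of level $1$.
\item[(iii)] $g_2=X$ if the pair has a level $\ge2$, and $g_2=YXY$ otherwise.
Hence $t_2=1$ exactly at the pairs of level $\ge2$.
\end{enumerate}
By (i) and (ii), $w_1(X,Y)=1$. Put $\hat Y=X^dYX^d$. The pair $(X,\hat Y)$ has a
level $\ge2$ if and only if $(X,Y)$ has a level. If $(X,Y)$ has a level, then
$t_1$ or $t_2$ vanishes at it, and so $w_2(X,Y)=g_2(X,\hat Y)=X$. If it has none,
then
$$
w_2(X,Y)=\hat Y^{-1}g_2(X,\hat Y)\hat Y^{-1}
=\hat Y^{-1}\cdot\hat YX\hat Y\cdot\hat Y^{-1}=X .
$$
In both cases $w(X,Y)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
It remains to check that the nonabelian group $G_\Omega\in\MM$ satisfies
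$w^\circ\equiv1$ and \eqref{Om}.

Substitute elements of $G_\Omega$ for the variables of $w^\circ$. If $z_0=1$, then
$w^\circ=1$. If $z_0\ne1$, then its centralizer is cyclic and so cannot contain
all the $x_j$. Let $j$ be least with $[x_j,z_0]\ne1$. By Lemma \ref{L5},
$z_0=\dots=z_{j-1}$ and $z_j=z_{j+1}=\dots=1$. Hence the product occurring in
$w^\circ$ equals $x_j$, and $w^\circ=z_0^{-1}e(z_0,x_j)=1$.

Both sides of \eqref{Om} vanish at commuting pairs. If $[X,Y]\ne1$, then
$(X,X^{dk}Y^dX^{dk})$ is a noncommuting pair whose only level is $k$. By Lemma
\ref{L5}, both sides of \eqref{Om} then equal $X^{\Omega(k)}$. Thus
$G_\Omega\in\NN_\Omega$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Choose a nontrivial identity $u\equiv1$ of $\UU$, and let $\MM$ and $\NN_\Omega$
be the varieties constructed for $u$. Let $F_\infty$ be the free group of
countable rank, and let $U,M$ be its verbal subgroups corresponding to $\UU,\MM$.
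By Theorem \ref{T1}(b), $\UU\cap\MM=\Ab$ and
$$
F_\infty'=UM=F_\infty''M .
$$
Hence $F'_\infty=[U,U]M$. Fix a basis $S$ of identities of $\UU$. Write each
$s\in S$ as $s=s's''$ with $s'\in[U,U]$ and $s''\in M$; then $s''\in U\cap M$. Let
$\VV$ be defined by the identities
$$
s''\equiv1,\qquad [s,w(x,y)]\equiv1\qquad(s\in S),
$$
where $x,y$ do not occur in $s$. Then $\VV$ contains $\UU$ and $\MM$, and it is
finitely based if $S$ is finite.

Let $K\in\VV$ be periodic, and let $N$ be its verbal subgroup defined by $S$. The
identities $s''\equiv1$ give $N=[N,N]$. The other identities show that the values
of $w$ on $N$ are central in $N$, so $N/Z(N)\in\MM$. This group is periodic and
hence abelian by Theorem \ref{T1}(a). Thus $N$ is both nilpotent and perfect, so
$N=1$ and $K\in\UU$. Therefore $\VV$ and $\UU$ have the same periodic groups.

The intersection of a chain of nonabelian varieties is nonabelian. By Zorn's
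lemma, each $\NN_\Omega$ therefore contains a minimal nonabelian variety
$\LL_\Omega$. By Theorem \ref{T1}(a), $\LL_\Omega$ does not have finite exponent.
So it contains $\Ab$, and hence covers $\Ab=\UU\cap\LL_\Omega$. Since the lattice
of varieties of groups is modular, the subvariety $\UU\vee\LL_\Omega$ of $\VV$
covers $\UU$.

Finally, the identities \eqref{Om} hold in $\UU$, because $e$ and $e_3$ are
products of values of $u$. Hence they hold in $\UU\vee\LL_\Omega$. If
$\UU\vee\LL_\Omega=\UU\vee\LL_{\Omega'}$, it follows that
$\LL_{\Omega'}\subseteq\NN_\Omega\cap\NN_{\Omega'}$. Since $\LL_{\Omega'}$ is
nonabelian, $\Omega=\Omega'$. Thus the covers $\UU\vee\LL_\Omega$ are pairwise
distinct, and there are continuum many of them. \qed

\end{document}
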